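\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bH}{\bar{H}}
\newcommand{\bI}{\bar{I}}

\title{Decoding Reed-Muller codes up to capacity without independence of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed-Muller (RM) codes achieve capacity on binary memoryless symmetric channels. In the worst case, however, they are very different from random codes. At constant rate they have exponentially many codewords within any constant relative radius, because many codewords are supported on an affine subspace.

We prove that the only obstruction is the concentration of errors on one of a few fixed sets. For an RM code of length $N$ and rate $R$, there is a family of $2^{o(N)}$ sets of positions with the following property. For every received word, at most $2^{N(h_2(p)-1+R)_+ +o(N)}$ codewords differ from it in at most $p|B|+o(N)$ positions of each set $B$ of the family. Thus, for errors that are not localized, RM codes achieve list-decoding capacity, and their weight distribution obeys the binomial upper bound. This follows from an entropy inequality that holds for every noise distribution. The same inequality shows that RM codes, with no interleaving or scrambling, achieve capacity under bit-MAP decoding for every stationary additive noise that has a trivial tail and a biased marginal.
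\end{abstract}

\begin{IEEEkeywords}
RM codes, list-decoding capacity, weight distribution, channels with memory.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

The Reed-Muller code RM$(n,v)$ consists of the evaluation tables of the polynomials over $\F$ in $n$ variables with degree at most $v$ \cite{Muller,Reed}. Its length is $N=2^n$, and its rate $R$ is the probability that $n$ fair coins show at most $v$ heads. Much of the theory of these codes asks to what extent they behave like random codes.

For memoryless noise, the answer is now known. RM codes achieve capacity on erasure channels \cite{KKMPSU}. They do so on all binary memoryless symmetric (BMS) channels, as shown by Reeves and Pfister for the bit error \cite{RP} and by Abbe and Sandon for the block error \cite{AS}. Other approaches appear in \cite{ASSV,Pfister}, the scaling on the erasure channel is determined in \cite{BECscaling}, and finite-state channels are treated in \cite{PKCR}. These proofs rely on independent channel uses, or on a reduction to that case. They show that most error patterns of a given weight can be corrected, and they do not describe the remaining ones.

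A random linear code has stronger properties. It has about $2^{N(h_2(p)-1+R)}$ codewords of relative weight $p$, and none below the Gilbert-Varshamov (GV) distance. Moreover, if $h_2(p)<1-R$, then it can be list decoded from every pattern of $pN$ errors \cite{ZP}. For this reason the weight distribution of RM codes has received much attention \cite{KLP,ASW,SS,Sam,RS}. In particular, Kudekar, Kumar, Mondelli, Pfister and Urbanke \cite{KKMPU} used it to pass from bit-MAP to block-MAP decoding.

No bound that counts all codewords can match random codes. Fix $\ell$, and multiply $x_1\cdots x_\ell$ by the polynomials of degree at most $v-\ell$ in the other variables. This gives $2^{(R-o(1))2^{-\ell}N}$ codewords supported on one set of $2^{-\ell}N$ points. Hence, at constant rate, lists are exponentially large at every constant radius.

These codewords are localized, and in this paper we show that localization accounts for the whole discrepancy at the exponential scale. After discarding the error patterns that are too dense on one of $2^{o(N)}$ fixed sets, every list of an RM code is bounded, in the exponent, as for a random code. The main tool is a bound on the equivocation that holds for an arbitrary noise distribution. It involves only the laws of single noise symbols, conditioned on a vanishing amount of information. The bound also gives a capacity theorem for stationary noise that needs neither a finite-state structure nor a mixing rate.

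Section \ref{sec:main} states the results and derives the entropy inequality from five lemmas. Section \ref{sec:proofs} proves the lemmas and the two applications. Section \ref{sec:concl} lists what remains open.

\section{Main Result}\label{sec:main}

Logarithms are in base $2$, $h_2$ is the binary entropy function, $t_+=\max(t,0)$, and $[k]=\{1,\dots,k\}$. Constants implied by $O(\cdot)$ are absolute. We set RM$(m,j)=\{0\}$ for $j<0$, and we let it be the whole space for $j\ge m$.

Fix an integer $b\ge 1$. A \emph{word} on $\F^m$ is a map $\F^m\to\F^b$, and RM$(m,j)^b$ is the space of words whose $b$ components lie in RM$(m,j)$. The case $b=1$ is the usual one, and larger values are needed only for noise with memory. Consider the code RM$(n,v)^b$, of length $N=b2^n$ and rate $R$. The \emph{syndrome} $\sigma(z)$ of a word $z$ is its class modulo the code. If a uniform codeword is corrupted by an independent additive noise $Z$, then the equivocation of the receiver is $H(Z\mid\sigma(Z))$.

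For a distribution $\mu$ on $\F^b$ and $\zeta\sim\mu$, define
\begin{equation*}
\Phi_R(\mu)=\sum_{i=1}^b\bigl(H(\zeta_i\mid\zeta_1,\dots,\zeta_{i-1})-1+R\bigr)_+ .
\end{equation*}
For $b=1$ and $\mu(1)=q$, this equals $(h_2(q)-1+R)_+$.

\begin{theorem}[Arbitrary noise]\label{th:main}
Let $n\ge2$ and let $Z$ be any random word on $\F^n$. Then there are a random variable $\Lambda$, jointly distributed with $Z$, and functions $\Lambda_x$ of $\Lambda$, for $x\in\F^n$, such that
\begin{equation}\label{eq:info}
I(Z;\Lambda)=O(n^{-1/20})\,N
\end{equation}
and
\begin{equation}\label{eq:main}
\begin{split}
H(Z\mid\sigma(Z))\le{}&\sum_{x\in\F^n}\E\,\Phi_R\bigl(P_{Z(x)\mid\Lambda_x}\bigr)\\
&+O\bigl((\log n)^{-1/4}\bigr)N .
\end{split}
\end{equation}
\end{theorem}

The first application is a worst-case statement. For $b=1$ and $B\subseteq\F^n$, let $|z|_B$ be the number of ones of $z$ in $B$. Given a family $\mathcal B$ of subsets of $\F^n$, call $z$ \emph{$(p,\varepsilon)$-dispersed on $\mathcal B$} if
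\begin{equation*}
|z|_B\le p|B|+\varepsilon N\qquad\text{for all }B\in\mathcal B .
\end{equation*}

\begin{theorem}[List-decoding capacity]\label{th:list}
Fix $p\in(0,1/2]$ and $\varepsilon>0$. For all sufficiently large $n$ and every $v$, there is a family $\mathcal B$ with $\log|\mathcal B|\le 2N/n^{1/25}$ such that every coset of RM$(n,v)$ contains at most
\begin{equation}\label{eq:list}
2^{N\left((h_2(p)-1+R)_+ +3\sqrt{\varepsilon}\right)}
\end{equation}
words that are $(p,\varepsilon)$-dispersed on $\mathcal B$.
\end{theorem}

\begin{remark}[Optimality and weight distribution]
The family $\mathcal B$ does not depend on the coset. By Hoeffding's inequality, all but a fraction $|\mathcal B|e^{-2\varepsilon^2N}$ of the words of weight $\lfloor pN\rfloor$ are dispersed. Averaging over the cosets shows that the exponent $(h_2(p)-1+R)_+$ cannot be lowered for any linear code. Letting $\varepsilon\to0$ slowly gives the statement in the abstract. For the zero coset, it says that the dispersed codewords obey the binomial upper bound. In particular, below the GV distance all but $2^{o(N)}$ codewords are too dense on some set of $\mathcal B$.
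\end{remark}

The second application concerns memory. Let $(Z_t)_{t\in\mathbb Z}$ be a stationary binary process with entropy rate $\eta$. It has a \emph{trivial tail} if every event that is determined by $(Z_t)_{t\le -g}$ for all $g$ has probability $0$ or $1$. Examples are all strongly mixing processes, however slowly they mix, and all stationary factors of i.i.d.\ processes. The channel that adds such a noise to its input has capacity $1-\eta$ \cite{Alajaji}. We send at time $t\in\{0,\dots,N-1\}$ the code bit indexed by the binary expansion of $t$. The average bit error probability of the bit-MAP decoder is denoted by $P_{\rm b}$.

\begin{theorem}[Stationary noise]\label{th:memory}
Let the noise have a trivial tail, and consider codes RM$(n,v_n)$ whose rates converge to $R\in(0,1)$. Then the equivocation, divided by $N$, converges to $(\eta-1+R)_+$. If $R<1-\eta$ and $\Pp(Z_0=1)\ne1/2$, then $P_{\rm b}\to0$.
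\end{theorem}

\begin{remark}[The hypotheses]
Ergodicity is not enough. Let the noise be uniform at the times of one randomly chosen parity and zero at the others. Then $\eta=1/2$, but the codewords supported on the noisy hyperplane cannot be distinguished, so $P_{\rm b}\ge1/4$ at every positive rate. Some asymmetry is needed as well, since the all-one word is a codeword and the law of the noise could be invariant under complementation.
\end{remark}

The proof of Theorem \ref{th:main} moves between different numbers of variables. For $m\le n$, put
\begin{equation*}
j_m=v-\lfloor(n-m)/2\rfloor,\qquad \mathcal C_m={\rm RM}(m,j_m)^b ,
\end{equation*}
and let $r_m$ be the rate of $\mathcal C_m$, so that $r_n=R$. For a word on $\F^m$, the symbol $\sigma$ denotes its class modulo $\mathcal C_m$. For $m'\le m$, a word $f$ on $\F^m$ splits into \emph{blocks} $f_y=f(\cdot,y)$, $y\in\F^{m-m'}$, which are words on $\F^{m'}$. We write $f^{(m')}$ for the block $f_0$.

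A tuple of random words on $\F^m$ is \emph{invariant} if its law does not change when all the words are composed with the same invertible affine map. Such maps preserve $\mathcal C_m$, so they permute the syndromes. A bar over $H$ or $I$ means division by $b2^m$, where $\F^m$ is the domain of the word or syndrome in the first argument. For an invariant tuple $(X,\Theta)$, where $X$ may consist of several words, set
\begin{equation*}
\tau_k(X\mid\Theta)=\bH(X^{(m-k)}\mid\Theta)-\bH(X\mid\Theta).
\end{equation*}
All blocks have the same conditional entropy. Hence $b2^m\tau_k$ is the conditional divergence between the joint law of the $2^k$ blocks and the product of their marginals. It follows that $\tau_k$ is nonnegative, that it does not increase under pointwise maps, and that it is additive over conditionally independent words. We omit $\Theta$ when it is constant.

The first lemma says that an RM code is close to a direct sum of shorter RM codes. It is a form of the nesting property on which \cite{RP} and \cite{AS} are built.

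\begin{lemma}[Splitting]\label{lm:split}
Let $1\le m'\le m\le n$ and $\kappa=(1+\sqrt{m-m'})/\sqrt{m'}$. Then $|r_m-r_{m'}|\le\kappa$, and the linear map $f\mapsto(\sigma(f_y))_y$ has rank at most $\kappa b2^m$ on $\mathcal C_m$.
\end{lemma}

Next, we draw a second noise word from the posterior, as the randomized block-MAP decoder of \cite{KKMPU} does. On a suitable block, the syndromes of the two words differ by a shift that is almost independent of either word.

\begin{lemma}[Ambiguity gives a symmetry]\label{lm:replica}
Let $X$ be an invariant word on $\F^n$, with $n$ large, and let $k=\lceil n^{3/5}\rceil$. There are $m=n-O(n^{9/10})$ and an invariant exchangeable pair $(V,V')$ on $\F^m$, with $V$ distributed as $X^{(m)}$, such that $Y=\sigma(V+V')$ satisfies
\begin{align}
\bI(V;Y)+\tau_k(V,V')&=O(n^{-1/10}),\label{eq:rep1}\\
\bH(X\mid\sigma(X))&\le\bH(V'\mid V,Y)+O(n^{-1/20}).\label{eq:rep2}
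\end{align}
\end{lemma}

Composing such shifts produces a shift whose entropy hardly grows when independent copies are added. Small doubling of RM syndromes was first exploited in \cite{ASSV}, for i.i.d.\ noise. The conditioning below is modeled on the entropic Balog-Szemer\'edi-Gowers lemma \cite{Tao}.

\begin{lemma}[Closing under addition]\label{lm:closure}
Let $(V,V')$ be an invariant exchangeable pair on $\F^m$ and let $Y=\sigma(V+V')$. Suppose that $\bI(V;Y)\le\delta$ and $\tau_k(V,V')\le\delta$. Let $J,M\ge1$ be integers. Then there is an invariant triple $(U,U',\Theta)$, with $U'$ distributed as $V$, such that the following holds. If $\Sigma$ is the sum of $M$ copies of $U+U'$ that are i.i.d.\ given $\Theta$, then
\begin{align}
\bI(U,U';\Theta)&\le2^J\delta,\label{eq:cl1}\\
\tau_k(\Sigma\mid\Theta)&\le2M2^J\delta,\label{eq:cl2}\\
\bH(V'\mid V,Y)&\le\bH(U'\mid U,\Theta)-\bH(\sigma(\Sigma)\mid\Theta)\notag\\
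&\quad+M/J+2M2^J\delta.\label{eq:cl3}
\end{align}
\end{lemma}

If the blocks of a word are nearly independent, then its syndrome carries at least a proportional share of its entropy. The proof uses the partial order known from polar codes \cite{BDOT,Schurch}; see also \cite{AY}.

\begin{lemma}[Entropy of the syndrome]\label{lm:share}
For every invariant pair $(\Sigma,\Theta)$ on $\F^m$ and every $k\in[m]$,
\begin{equation*}
\bH(\sigma(\Sigma)\mid\Theta)\ge(1-r_m)\bH(\Sigma\mid\Theta)-\tau_k(\Sigma\mid\Theta)-\frac{12m}{k^2}.
\end{equation*}
\end{lemma}

The last lemma does not involve the code. A vector of a linear space is determined by an information set, a fact used in \cite{RS} to bound weight distributions. Here a long sum of independent vectors takes the place of the linear space.

\begin{lemma}[Information sets]\label{lm:sum}
Let $U,U'$ be random vectors in $\F^L$, and let $G$ be a discrete random variable on the same space. Let $\Sigma$ be the sum of $M$ independent copies of $U+U'$. Then, for $\rho\in[0,1]$,
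\begin{multline*}
H(U'\mid U,G)-\rho H(\Sigma)\\
\le\sum_{i=1}^L\bigl(H(U'_i\mid U'_{<i},G)-\rho\bigr)_+ +M^{-1/3}L .
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $n$ is large. Write $\epsilon_n=(\log n)^{-1/4}$ and $F=\bH(Z\mid\sigma(Z))$. Let $G$ be a uniform invertible affine map of $\F^n$, independent of $Z$. The word $X=Z\circ G$ is invariant, and
\begin{equation*}
\bH(X\mid\sigma(X))\ge\bH(X\mid\sigma(X),G)=F .
\end{equation*}

Take $k$, $m$ and $(V,V')$ from Lemma \ref{lm:replica}. Apply Lemma \ref{lm:closure} with $\delta=O(n^{-1/10})$, $J=\lfloor(\log n)/20\rfloor$ and $M=\lceil J^{3/4}\rceil$. Then $2^J\delta=O(n^{-1/20})$, and $M/J$, $M^{-1/3}$ and $M2^J\delta$ are all $O(\epsilon_n)$. By \eqref{eq:rep2} and \eqref{eq:cl3},
\begin{equation*}
F\le\bH(U'\mid U,\Theta)-\bH(\sigma(\Sigma)\mid\Theta)+O(\epsilon_n).
\end{equation*}
The pair $(\Sigma,\Theta)$ is invariant. Also, $m/k^2\le n^{-1/5}$, and $r_m=R+O(n^{-1/20})$ by Lemma \ref{lm:split}. Thus Lemma \ref{lm:share} and \eqref{eq:cl2} give
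\begin{equation}\label{eq:key}
F\le\bH(U'\mid U,\Theta)-(1-R)\bH(\Sigma\mid\Theta)+O(\epsilon_n).
\end{equation}

We now construct $\Lambda$. Split $X$ into blocks $X_y$ on $\F^m$. Each of them has the law of $U'$. Pass them independently through the channel $P_{\Theta\mid U'}$, and call the outputs $\Theta_y$. Set $\Lambda=(G,(\Theta_y)_y)$, and set $\Lambda_x=(G,\Theta_y)$, where $y$ indexes the block that contains $G^{-1}(x)$. Since $G$ is independent of $Z$,
\begin{equation*}
I(Z;\Lambda)\le I\bigl(X;(\Theta_y)_y\bigr)\le\sum_yI(X_y;\Theta_y)\le2^J\delta N,
\end{equation*}
where the last step is \eqref{eq:cl1}. This proves \eqref{eq:info}.

Fix $y$. Adjoin to $(U,U',\Theta)$ a map $G$ drawn from $P_{G\mid X_y}(\cdot\mid U')$, so that $(G,U',\Theta)$ has the law of $(G,X_y,\Theta_y)$. As $H(G)\le n^2+n$, we may replace the first entropy in \eqref{eq:key} by $\bH(U'\mid U,\Theta,G)$, at a cost of at most $(n^2+n)/2^m$. Apply Lemma \ref{lm:sum} conditionally on each value of $\Theta$, with $\rho=1-R$, listing the $b$ bits of each point consecutively. In each term, drop the conditioning on earlier points. Then use the convexity of $t\mapsto t_+$ to move the average over $G$ outside. This yields
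\begin{equation*}
F\le\frac1{b2^m}\sum_{u\in\F^m}\E\,\Phi_R\bigl(P_{X(u,y)\mid G,\Theta_y}\bigr)+O(\epsilon_n).
\end{equation*}
Average over $y$ and, for each value of $G$, substitute $x=G(u,y)$. The result is \eqref{eq:main}.
\end{proof}

\section{Proof of Lemmas and Extensions}\label{sec:proofs}

We prove the five lemmas in the order in which they were stated.

\begin{proof}[Proof of Lemma \ref{lm:split}]
Let $t=m-m'$. Choose a uniform multilinear monomial in $m$ variables. Let $d_1$ be its degree in the first $m'$ variables and $d_2$ its degree in the other $t$. Then $r_m=\Pp(d_1+d_2\le j_m)$ and $r_{m'}=\Pp(d_1\le j_{m'})$.

Given $d_2$, exactly one of these two events occurs for at most $|j_m-j_{m'}-d_2|$ values of $d_1$. Each value has probability at most $1/\sqrt{m'}$. Since $|j_m-j_{m'}-t/2|\le1$ and $\E|d_2-t/2|\le\sqrt t$, exactly one of the events occurs with probability at most $\kappa$. This proves the first claim.

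The code RM$(m,j_m)$ is spanned by the monomials with $d_1+d_2\le j_m$. Those with $d_1\le j_{m'}$ have zero syndrome on every block, and at most $\kappa2^m$ others remain. Summing over the $b$ components gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:replica}]
The function $e(m)=\bH(X^{(m)})$ takes values in $[0,1]$ and is nonincreasing in $m$. Put $K=k\lceil n^{1/5}\rceil$. By the pigeonhole principle, some $m_1=n-iK$ with $0\le i<\lceil n^{1/10}\rceil$ satisfies
\begin{equation}\label{eq:flat}
e(m_1-K)-e(m_1)\le n^{-1/10}.
\end{equation}
Let $W=X^{(m_1)}$. Splitting $X$ into blocks on $\F^{m_1}$, we have
\begin{equation*}
H(X\mid\sigma(X))\le H\bigl((\sigma(X_y))_y\mid\sigma(X)\bigr)+\sum_yH(X_y\mid\sigma(X_y)).
\end{equation*}
Given $\sigma(X)$, the word $X$ lies in a coset of $\mathcal C_n$, so the first term on the right is at most the rank in Lemma \ref{lm:split}. As $n-m_1=O(n^{9/10})$, we obtain
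\begin{equation}\label{eq:descent}
\bH(X\mid\sigma(X))\le\bH(W\mid\sigma(W))+O(n^{-1/20}).
\end{equation}

Let $W'$ be a conditionally independent copy of $W$ given $\sigma(W)$. The pair $(W,W')$ is invariant and exchangeable, and $W+W'\in\mathcal C_{m_1}$. The normalized entropies of its restrictions lie in $[0,2]$. Hence, for some $m=m_1-ik$ with $0\le i<\lceil n^{1/5}\rceil$, the restriction $(V,V')$ of $(W,W')$ to $\F^m$ has $\tau_k(V,V')\le2n^{-1/5}$.

Split $W$ and $W'$ into blocks on $\F^m$. Put $Y_y=\sigma(W_y+W'_y)$ and $\mathbf Y=(Y_y)_y$. Each triple $(W_y,W'_y,Y_y)$ has the law of $(V,V',Y)$. Since $m_1-m\le K$, Lemma \ref{lm:split} gives $H(\mathbf Y)=O(n^{-1/10})\,b2^{m_1}$. Now,
\begin{align*}
\sum_yI(W_y;Y_y)&\le\sum_yH(W_y)-H(W\mid\mathbf Y)\\
&\le\sum_yH(W_y)-H(W)+H(\mathbf Y).
\end{align*}
Dividing by $b2^{m_1}$ and using \eqref{eq:flat}, we find $\bI(V;Y)=O(n^{-1/10})$, which completes the proof of \eqref{eq:rep1}. Finally,
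\begin{align*}
H(W\mid\sigma(W))&=H(W'\mid W)\\
&\le H(\mathbf Y)+\sum_yH(W'_y\mid W_y,Y_y).
\end{align*}
Together with \eqref{eq:descent}, this gives \eqref{eq:rep2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:closure}]
Let $V_0,V_1,\dots$ be the stationary Markov chain in which each pair $(V_{i-1},V_i)$ has the law of $(V,V')$. The chain is invariant and reversible. Put
\begin{equation*}
Y_i=\sigma(V_{i-1}+V_i),\quad T_l=\sigma(V_0+V_l)=Y_1+\dots+Y_l,
\end{equation*}
and $a_l=\bH(T_l)\in[0,1]$. By the Markov property,
\begin{equation}\label{eq:walkinfo}
\bI(V_0;T_l)\le\sum_{i=1}^l\bI(V_0,Y_{<i};Y_i)\le\sum_{i=1}^l\bI(V_{i-1};Y_i)\le l\delta .
\end{equation}
In addition,
\begin{equation*}
\bH(V_l\mid V_0,T_l)\ge\bH(V_l\mid V_0,\dots,V_{l-1},Y_l)=\bH(V'\mid V,Y).
\end{equation*}
Since $T_l$ is a function of $(V_0,V_l)$, these two bounds imply
\begin{equation}\label{eq:walkent}
\bH(V_l\mid V_0)\ge a_l-l\delta+\bH(V'\mid V,Y).
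\end{equation}

The differences $a_{2l}-a_l$, for $l=1,2,4,\dots,2^{J-1}$, add up to at most $1$. Fix one such $l$ with $a_{2l}\le a_l+1/J$. Set $(U,U')=(V_0,V_l)$, $D=U+U'$ and $T=T_l=\sigma(D)$. Draw $\Theta$ from the conditional law of $U$ given $T$, independently of $(U,U')$ given $T$. The triple $(U,U',\Theta)$ is invariant, and $(\Theta,T)$ has the law of $(U,T)$. Therefore
\begin{equation}\label{eq:stateinfo}
\bI(U,U';\Theta)=\bI(T;\Theta)=\bI(T;U)\le l\delta
\end{equation}
by \eqref{eq:walkinfo}. This proves \eqref{eq:cl1}.

To prove \eqref{eq:cl2}, note that
\begin{equation*}
\bH(V_0,\dots,V_l)=l\bH(V,V')-(l-1)\bH(V).
\end{equation*}
For the restrictions to $\F^{m-k}$, the chain rule gives the same relation with $\le$ in place of equality. Subtracting, and using $\tau_k(V)\ge0$, we get $\tau_k(D)\le\tau_k(V_0,\dots,V_l)\le l\delta$. Hence
\begin{equation*}
\tau_k(D\mid\Theta)\le\tau_k(D)+\bI(D;\Theta)\le2l\delta .
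\end{equation*}
The word $\Sigma$ is a pointwise function of $M$ conditionally independent copies of $D$, so $\tau_k(\Sigma\mid\Theta)\le2Ml\delta$.

It remains to prove \eqref{eq:cl3}. Given $V_l=u$, the syndromes $\sigma(V_l+V_0)$ and $\sigma(V_l+V_{2l})$ are independent. By reversibility, each has the law of $T$ given $U=u$, and their sum is $T_{2l}$. So, if $T^1,T^2,\dots$ are copies of $T$ that are i.i.d.\ given $\Theta$, then
\begin{align*}
\bH(T^1+T^2\mid\Theta)&=\bH(T_{2l}\mid V_l)\le a_l+1/J\\
&\le\bH(T\mid\Theta)+l\delta+1/J .
\end{align*}
For independent $\alpha,\beta,\gamma$ in a finite abelian group, data processing gives $I(\gamma;\alpha+\beta+\gamma)\le I(\gamma;\beta+\gamma)$. This is the Kaimanovich-Vershik inequality \cite{KV},
\begin{equation*}
H(\alpha+\beta+\gamma)-H(\alpha+\beta)\le H(\beta+\gamma)-H(\beta).
\end{equation*}
Thus each further summand increases $\bH(T^1+\dots+T^i\mid\Theta)$ by at most $l\delta+1/J$, and
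\begin{equation}\label{eq:doubling}
\bH(\sigma(\Sigma)\mid\Theta)\le a_l+(M-1)(l\delta+1/J).
\end{equation}
On the other hand, \eqref{eq:walkent} and \eqref{eq:stateinfo} give
\begin{equation*}
\bH(U'\mid U,\Theta)\ge a_l-2l\delta+\bH(V'\mid V,Y).
\end{equation*}
Subtracting \eqref{eq:doubling} proves \eqref{eq:cl3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:share}]
Identify the points of $\F^m$ with the subsets of $[m]$. Order them by declaring $S'<S$ when the largest element of their symmetric difference lies in $S$. Define
\begin{equation*}
\xi(S)=\tfrac1bH\bigl(\Sigma(S)\mid(\Sigma(S'))_{S'<S},\,\sigma(\Sigma),\,\Theta\bigr)\in[0,1].
\end{equation*}
The sum $\sum_{S'\subseteq S}\Sigma(S')$ is the coefficient in $\Sigma$ of the monomial indexed by $S$. If $|S|>j_m$, then the syndrome determines this coefficient, and so $\xi(S)=0$.

Translation by $S$ maps $S$ to the origin. It maps the predecessors of $S$ onto the set $P(S)$ of nonempty subsets of $[m]$ whose largest element lies in $S$. By invariance,
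\begin{equation*}
\xi(S)=\tfrac1bH\bigl(\Sigma(\emptyset)\mid\Sigma|_{P(S)},\,\sigma(\Sigma),\,\Theta\bigr).
\end{equation*}
There are two moves that do not increase $\xi$. The first inserts an element into $S$, which enlarges $P(S)$. The second replaces $i\in S$ by $i+1\notin S$. In this case, exchanging the coordinates $i$ and $i+1$ maps the old set $P(S)$ into the new one, and invariance applies again. Suppose now that
\begin{equation}\label{eq:dominate}
|S'\cap(t,m]|\le|S\cap(t,m]|\qquad\text{for all }0\le t<m.
\end{equation}
Then $S$ is reached from $S'$ by these moves: raise the elements of $S'$, largest first, to the $|S'|$ largest elements of $S$, and insert the rest. Hence \eqref{eq:dominate} implies $\xi(S)\le\xi(S')$.

Let $S\subseteq[m]$ and $S'\subseteq[m-k]$ be independent and uniform. By Chebyshev's inequality, $|S\cap(m-k,m]|\ge k/4$ except with probability $4/k$. As $t$ decreases from $m-k$, the difference $|S'\cap(t,m-k]|-|S\cap(t,m-k]|$ is a centered random walk of total variance at most $m/2$. By Kolmogorov's inequality, it ever exceeds $k/4$ with probability at most $8m/k^2$. So \eqref{eq:dominate} fails with probability at most $12m/k^2$, and
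\begin{equation*}
\E\,\xi(S)\le\Pp(|S|\le j_m)\,\E\,\xi(S')+12m/k^2 .
\end{equation*}
Here $\Pp(|S|\le j_m)=r_m$, and the chain rule gives
\begin{equation*}
\E\,\xi(S)=\bH(\Sigma\mid\Theta)-\bH(\sigma(\Sigma)\mid\Theta).
\end{equation*}
The subsets of $[m-k]$ form an initial segment of the order, so
\begin{equation*}
\E\,\xi(S')\le\bH(\Sigma^{(m-k)}\mid\Theta)=\bH(\Sigma\mid\Theta)+\tau_k(\Sigma\mid\Theta).
\end{equation*}
The last three displays prove the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:sum}]
Put $D=U+U'$, $d_i=H(D_i\mid D_{<i})$ and $u_i=H(U'_i\mid U'_{<i},G)$. Given $U$, knowing $U'_{<i}$ is the same as knowing $D_{<i}$. Therefore
\begin{equation}\label{eq:min}
H(U'\mid U,G)\le\sum_i\min(u_i,d_i).
\end{equation}
Let $\mu_i=\E[(-1)^{D_i}\mid D_{<i}]$. We use the standard bounds
\begin{equation*}
1-\mu^2\le h_2\bigl(\tfrac{1-\mu}2\bigr)\le\sqrt{1-\mu^2}.
\end{equation*}
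The upper bound and Jensen's inequality give $\E\mu_i^2\le1-d_i^2$. Given the first $i-1$ bits of all $M$ copies of $D$, the bias of $\Sigma_i$ is a product of $M$ independent copies of $\mu_i$. So the lower bound gives
\begin{equation}\label{eq:xor}
H(\Sigma)\ge\sum_i\bigl(1-(1-d_i^2)^M\bigr).
\end{equation}
Subtract $\rho$ times \eqref{eq:xor} from \eqref{eq:min}. If $d_i\le M^{-1/3}$, then the $i$-th term is at most $M^{-1/3}$. Otherwise it is at most $u_i-\rho+e^{-M^{1/3}}\le u_i-\rho+M^{-1/3}$.
\end{proof}

We turn to the applications. In both, the task is to show that a variable $\Lambda$ satisfying \eqref{eq:info} cannot make many symbols look noisier than they are.

\begin{lemma}[Dispersed noise]\label{lm:dispersed}
Let $b=1$, $p\in(0,1/2]$ and $\varepsilon,\delta>0$. Suppose that
\begin{equation}\label{eq:disp}
\Pp\bigl(|Z|_B>p|B|+\varepsilon N\bigr)\le2^{-\delta N}\quad\text{for all }B\subseteq\F^n .
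\end{equation}
Then
\begin{multline*}
\bH(Z\mid\sigma(Z))\le(h_2(p)-1+R)_+\\
+2\sqrt{\varepsilon+O(n^{-1/20})/\delta}+O\bigl((\log n)^{-1/4}\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $B$ be a random set that may depend on $Z$, and let $\alpha$ be the probability that $|Z|_B>p|B|+\varepsilon N$. Under the product of the marginals of $Z$ and $B$, this event has probability at most $2^{-\delta N}$. Data processing gives $I(Z;B)\ge\alpha\delta N-1$. Hence
\begin{equation}\label{eq:change}
\frac1N\E\bigl(|Z|_B-p|B|\bigr)\le\varepsilon+\frac{I(Z;B)+1}{\delta N}.
\end{equation}
Take $\Lambda$ from Theorem \ref{th:main}, and put $q_x=\Pp(Z(x)=1\mid\Lambda_x)$ and $B=\{x:q_x>p\}$. Whether $x\in B$ is determined by $\Lambda_x$. So the left side of \eqref{eq:change} equals $\frac1N\sum_x\E(q_x-p)_+$. By \eqref{eq:info}, the right side is $\varepsilon+O(n^{-1/20})/\delta$. Since $h_2$ is subadditive and $h_2(t)\le2\sqrt t$, we have $h_2(q_x)\le h_2(p)+2\sqrt{(q_x-p)_+}$. The claim follows from \eqref{eq:main} and Jensen's inequality.
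\end{proof}

\begin{proof}[Proof of Theorem \ref{th:list}]
Let $L$ be the number in \eqref{eq:list}, and let $\delta=n^{-1/25}$. We build $\mathcal B$ one set at a time, starting from $\{\F^n\}$. At each stage, let $\mathcal E$ be the set of dispersed words whose coset contains more than $L$ dispersed words. Enlarging $\mathcal B$ can only shrink $\mathcal E$.

Suppose that $\mathcal E$ is nonempty, and let $Z$ be uniform on it. Then $H(Z\mid\sigma(Z))>\log L$. As $n^{-1/20}/\delta\to0$, this exceeds the bound of Lemma \ref{lm:dispersed} once $n$ is large in terms of $\varepsilon$. So some set $B$ violates \eqref{eq:disp}. Adding it to $\mathcal B$ removes more than a fraction $2^{-\delta N}$ of $\mathcal E$. Initially $|\mathcal E|\le2^N$, so $\mathcal E$ is empty after at most $\lceil N2^{\delta N}\rceil$ steps. At that point $\log|\mathcal B|\le2\delta N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:memory}]
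In this proof $N=2^n$, $Z=(Z_0,\dots,Z_{N-1})$, and $\sigma$ is the syndrome for RM$(n,v_n)$.

For a stationary process $(\zeta_x)_{x\in\mathbb Z}$ on a finite alphabet, put $\omega_g=I(\zeta_0;(\zeta_x)_{x\le-g})$. If the tail is trivial, then $\omega_g\to0$ by reverse martingale convergence. For every finite index set $E$ and every random variable $\Lambda$,
\begin{equation}\label{eq:pure}
\sum_{x\in E}I(\zeta_x;\Lambda)\le g\,I(\zeta_E;\Lambda)+\omega_g|E| .
\end{equation}
Indeed, if $E'$ is the part of $E$ in one residue class modulo $g$, then
\begin{align*}
\sum_{x\in E'}H(\zeta_x\mid\Lambda)&\ge H(\zeta_{E'})-I(\zeta_E;\Lambda)\\
&\ge\sum_{x\in E'}\bigl(H(\zeta_x)-\omega_g\bigr)-I(\zeta_E;\Lambda),
\end{align*}
and we sum over the $g$ classes.

Fix $b=2^\beta$ and group the time axis into intervals of length $b$. This embeds RM$(n,v_n)$ in RM$(n-\beta,v_n)^b$, whose rate also converges to $R$. Let $(\zeta_x)$ be any stationary $\F^b$-valued process with $\omega_g\to0$, and let $\zeta$ be the word formed by its first $N/b$ symbols. Apply Theorem \ref{th:main} to the larger code, whose syndrome is a function of $\sigma$. By \eqref{eq:info} and \eqref{eq:pure}, the average of $I(\zeta_x;\Lambda_x)$ tends to $0$. Pinsker's inequality and the uniform continuity of $\Phi$ then give
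\begin{equation}\label{eq:stationary}
\limsup_{n\to\infty}\frac1NH(\zeta\mid\sigma(\zeta))\le\frac1b\Phi_R(P_{\zeta_0}).
\end{equation}

Let $\eta_i=H(Z_i\mid Z_1,\dots,Z_{i-1})$, which decreases to $\eta$. For the noise itself, the right side of \eqref{eq:stationary} is $\frac1b\sum_{i\le b}(\eta_i-1+R)_+$. This tends to $(\eta-1+R)_+$ as $b\to\infty$. The matching lower bound holds because $H(Z)\ge\eta N$ and the syndrome has $(1-R+o(1))N$ bits. This proves the first claim.

Now let $R<1-\eta$. Draw a conditionally independent copy $Z'$ of $Z$ given $\sigma(Z)$. The codeword $C=Z+Z'$ is the error of the decoder that samples from the posterior. Since the bit-MAP decoder is optimal, it suffices to show that $\frac1N\sum_t\Pp(C_t=1)\to0$.

Choose $\gamma>0$ and $i_0$ with $h_2(\gamma)+\gamma+\eta_{i_0}<1-R$. Mark each interval of length $b$ independently with probability $\gamma$, and let $E$ be the union of the marked intervals. Form $\tilde Z$ by adding independent uniform bits to $Z$ on $E$. All these choices are independent of $(Z,Z')$. By data processing, $\tilde Z$ still has $\omega_g\to0$ as a process of intervals. Its $i$-th bit in an interval has entropy at most $h_2(\gamma)+\gamma+\eta_i$, given the earlier bits of that interval. So \eqref{eq:stationary} gives
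\begin{equation*}
H(\tilde Z\mid\sigma(\tilde Z))\le(i_0/b+o(1))N .
\end{equation*}
The word $\tilde Z+C$ has the same law and the same syndrome as $\tilde Z$. Therefore
\begin{align*}
H(C\mid Z_{E^{\rm c}},E)&=H(C\mid\tilde Z,E)\le H(\tilde Z+C\mid\sigma(\tilde Z+C))\\
&\le(i_0/b+o(1))N .
\end{align*}
Moreover, $E$ is a union of intervals, so subadditivity gives
\begin{equation*}
I(Z_E;Z_{E^{\rm c}}\mid E)\le N\Bigl(\frac1b\sum_{i\le b}\eta_i-\eta\Bigr).
\end{equation*}
Adding these bounds, we get $I(Z_E;C\mid E)\le(\theta_b+o(1))N$, where $\theta_b\to0$ as $b\to\infty$.

Apply \eqref{eq:pure} to the binary process $(Z_t)$, with $\Lambda=C$, and average over $E$. This gives
\begin{equation*}
\frac\gamma N\sum_tI(Z_t;C_t)\le g(\theta_b+o(1))+\omega_g ,
\end{equation*}
where $\omega_g$ now refers to $(Z_t)$ and does not depend on $b$. Let $n$, then $b$, then $g$ tend to infinity. By Pinsker's inequality, the covariance of $(-1)^{Z_t}$ and $(-1)^{C_t}$ tends to $0$ on average over $t$. Put $p=\Pp(Z_0=1)$. As $Z_t+C_t=Z'_t$ has the law of $Z_t$, this covariance equals $2(1-2p)\Pp(C_t=1)$. Since $p\ne1/2$, the second claim follows.
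\end{proof}

Lemma \ref{lm:dispersed} also applies to noise that is not stationary. We record two consequences, for codes whose rates converge to $R$.

\begin{remark}[Bounded independence]
Let $p<1/2$ and $s=\lceil N/n^{1/30}\rceil$. Suppose that any $s$ given positions are all in error with probability at most $p^s$. This holds, for instance, for $s$-wise independent Bernoulli$(p)$ noise. For large $n$, Markov's inequality applied to $\binom{|Z|_B}{s}$ bounds the probability in \eqref{eq:disp} by $(1+\varepsilon/2)^{-s}$. Hence, if $h_2(p)<1-R$, then $H(Z\mid\sigma(Z))\le\alpha_n^2N$ for some positive $\alpha_n\to0$. The codewords with posterior probability at least $2^{-\alpha_nN}$ form a list of size $2^{o(N)}$. By Markov's inequality, this list contains the transmitted codeword with probability at least $1-\alpha_n$.
\end{remark}

\begin{remark}[Half the GV distance]
Suppose that for every $\varepsilon>0$ there is $\delta>0$ such that \eqref{eq:disp} holds for all large $n$. If $p<1/4$ and $h_2(2p)<1-R$, then no list is needed, and $P_{\rm b}\to0$. To see this, let $C=Z+Z'$ as in the last proof. Since $|C|_B\le|Z|_B+|Z'|_B$, Lemma \ref{lm:dispersed} applies to $C$ with $2p$ in place of $p$. The syndrome of $C$ is zero, so $H(C)=o(N)$. Let $B$ be the support of $C$. By \eqref{eq:change}, both $\E|Z|_B$ and $\E|Z'|_B$ are at most $p\,\E|B|+o(N)$. Their sum is $\E|B|$, and so $\E|B|=o(N)$.
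\end{remark}

\section{Conclusions}\label{sec:concl}

We have bounded the equivocation of RM codes under an arbitrary noise distribution by a single-symbol expression. It follows that RM codes attain the list-size exponent of random codes for all error patterns that are not localized on a fixed family of $2^{o(N)}$ sets. It also follows that they achieve capacity under bit-MAP decoding for every biased stationary noise with a trivial tail.

The results have clear limits. The lists are subexponential rather than polynomial, and the decoders are not efficient. The error term in Theorem \ref{th:main} decays slowly, so for memoryless channels it does not compete with \cite{AS,Pfister}, and it does not settle the finite-length scaling on the binary symmetric channel. Finally, the family in Theorem \ref{th:list} is obtained greedily. We do not know whether it can be taken to consist of the supports of the codewords of an RM code of vanishing rate.

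\end{document}
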